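\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\dist}{dist}

\title{Weakly canceling operators and integrals along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Stolyarov's theorem that weak cancellation characterizes the anisotropic Fourier multipliers of order~$-d$ acting from a constrained subspace of~$L_1(\R^d)$ to~$L_\infty$. The companion $L_2$ inequality follows. The argument needs neither an extension of the symbol nor the theory of singular integrals; its only Fourier analytic tool is the Plancherel theorem on the line. The H\"older continuity assumptions are never used and may be dropped.
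\end{abstract}

\section{Introduction}\label{S1}
Let~$u$ be a smooth compactly supported function. Compare the estimates
\begin{equation}
\|u\|_{L_\infty}\lesssim\|u'\|_{L_1(\R)};\qquad \|u\|_{L_\infty}\lesssim\|\Delta u\|_{L_1(\R^2)}.
\end{equation}
In each case, the operator on the right is elliptic and its order equals the dimension. The fundamental theorem of calculus gives the first estimate, while truncated logarithms disprove the second. On the Fourier side, the difference is that~$1/\xi$ has zero mean over the unit sphere and~$1/|\xi|^2$ does not.

For an overdetermined elliptic system~$A$, an additional effect appears: the Fourier transform of~$Au$ at~$\xi$ is confined to the image of the symbol~$A(\xi)$. Van Schaftingen~\cite{VS2013} called~$A$ canceling if these images have no common non-zero vector, and showed that this property governs the limiting Sobolev inequalities. Bousquet and Van Schaftingen~\cite{BVS2014} proved that it suffices for the~$L_\infty$ estimate. Raita~\cite{Raita2019} found the necessary and sufficient condition, called weak cancellation; see also the lecture notes~\cite{VS2023}.

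Stolyarov~\cite{Stolyarov2021} freed these notions from differential operators. Let~$\Omega(\zeta)$,~$\zeta\in S^{d-1}$, be linear subspaces of~$\Co^\ell$ of the same dimension, and let~$B(\zeta)$ be a linear functional on~$\Omega(\zeta)$. Denote by~$W_1^\Omega$ the space of all~$f\in L_1(\R^d,\Co^\ell)$ such that~$\hat f(\xi)\in\Omega(\xi/|\xi|)$ for~$\xi\ne0$. Put~$V=\bigcap_\zeta\Omega(\zeta)$, and let~$\sigma$ be the surface measure on the sphere.

\begin{Th}[Stolyarov]\label{Isotropic}
Suppose~$\Omega$ and~$B$ are H\"older continuous. If~$\int_{S^{d-1}}B(\zeta)[v]\,d\sigma(\zeta)=0$ for all~$v\in V$, then the multiplier with the symbol~$|\xi|^{-d}B(\xi/|\xi|)$ is bounded from~$W_1^\Omega$ to~$L_\infty$. If~$V=\{0\}$, then the Riesz potential of order~$d/2$ is bounded from~$W_1^\Omega$ to~$L_2$.
\end{Th}

The main result of~\cite{Stolyarov2021} is an anisotropic version of the first assertion, together with its converse. The proof given there has two parts. A duality argument extends the functionals~$B(\zeta)$ to~$\Co^\ell$ so that they stay H\"older continuous and have zero mean on every vector. Then a theorem of Besov and Lizorkin~\cite{BL1967} on anisotropic singular integrals is quoted. Later, the second assertion was extended to Riesz potentials of all orders by much longer arguments~\cite{Stolyarov2022,Stolyarov2026}. For the description of the multipliers acting into~$L_\infty$, the recent paper~\cite{Stolyarov2026} refers back to~\cite{Stolyarov2021}. A particular multiplier related to Hodge systems is treated in~\cite{Arsenio2026} by means of reflection symmetries.

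Our proof uses neither of the two parts. We leave the symbol as it is and look at the function instead. Integrate~$\hat f$ along each ray:
\begin{equation}
F(\zeta)=\int_\eps^R\hat f(t\zeta)\,\frac{dt}{t}.
\end{equation}
For \emph{any} summable~$f$, this function on the sphere is a constant vector up to an error of size~$\|f\|_{L_1}$. If~$f\in W_1^\Omega$, then~$F(\zeta)\in\Omega(\zeta)$, which forces the constant to be close to~$V$. The value of the truncated multiplier at the origin is~$\int B(\zeta)[F(\zeta)]\,d\sigma$, and weak cancellation removes the constant from this integral.

Several ingredients are borrowed. Splitting a radial integral at the scale where the phase has unit size goes back to Calder\'on and Zygmund~\cite{CZ1952}; in the isotropic case, our lemma also follows from their computation of the Fourier transform of a homogeneous kernel. Estimating oscillatory integrals in the mean over directions is a familiar device for rough kernels, see~\cite{DR1986}. Some use of the finite dimensionality of~$\Co^\ell$ is present in the extension lemma of~\cite{Stolyarov2021} and already in~\cite{VS2013}. The proof of necessity and the passage from~$L_\infty$ to~$L_2$ follow~\cite{Stolyarov2021}, where the latter is attributed to~\cite{KMS2015}. Our contribution is the reduction to Lemma~\ref{Rays} below and the proof of that lemma, in which the anisotropy costs one substitution.

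Section~\ref{S2} contains the statements in full generality and Section~\ref{S3} the proofs. A few complements are collected in Section~\ref{S4}.

\section{Anisotropic homogeneity and integrals along rays}\label{S2}
Fix positive numbers~$a_1,\ldots,a_d$ whose sum is~$d$, and put
\begin{equation}
D_t\xi=(t^{a_1}\xi_1,\ldots,t^{a_d}\xi_d),\qquad t>0
\end{equation}
(this is~$\mathrm{Dil}_{1/t}$ in~\cite{Stolyarov2021}). Every~$\xi\ne0$ has a unique representation~$\xi=D_\eta\zeta$ with~$\eta=\eta(\xi)>0$ and~$\zeta=\zeta(\xi)\in S^{d-1}$. Computing the Jacobian gives the usual formula for polar coordinates:
\begin{equation}\label{Polar}
\int_{\R^d}\Psi(\xi)\,d\xi=\int_{S^{d-1}}\int_0^\infty\Psi(D_t\zeta)\,t^{d-1}\,dt\,d\mu(\zeta),\qquad d\mu(\zeta)=\Big(\sum_{j=1}^da_j\zeta_j^2\Big)\,d\sigma(\zeta).
\end{equation}
For~$d=1$, the measure~$\sigma$ is the counting measure on~$\{-1,1\}$. We use the Fourier transform~$\hat f(\xi)=\int f(x)e^{-2\pi i\scalprod{x}{\xi}}\,dx$ and the Euclidean norm on~$\Co^\ell$. The constants hidden in the sign~$\lesssim$ depend only on~$a=(a_1,\ldots,a_d)$ and~$\Omega$.

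Let~$\Omega(\zeta)$,~$\zeta\in S^{d-1}$, be linear subspaces of~$\Co^\ell$. We only require that the orthogonal projection~$\pi_{\Omega(\zeta)}$ be a measurable function of~$\zeta$. Set
\begin{align}
W_1^\Omega&=\big\{f\in L_1(\R^d,\Co^\ell)\;\big|\;\text{for a.e. }\zeta,\ \ \hat f(D_t\zeta)\in\Omega(\zeta)\text{ for all }t>0\big\},\\
V&=\big\{v\in\Co^\ell\;\big|\;v\in\Omega(\zeta)\text{ for a.e. }\zeta\big\}.
\end{align}
The space~$W_1^\Omega$ carries the~$L_1$ norm and is translation invariant. If~$\Omega$ is continuous, then ``almost every'' may be replaced with ``every'' in both formulas, and we get the definitions of~\cite{Stolyarov2021}.

Let~$B(\zeta)$ be a linear functional on~$\Omega(\zeta)$. We identify it with~$B(\zeta)\pi_{\Omega(\zeta)}$ and assume that~$B\in L_2(\mu)$; this certainly holds if~$\Omega$ and~$B$ are continuous. For~$0<\eps<R$ and~$f\in W_1^\Omega$, define the continuous function
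\begin{equation}\label{Multiplier}
\B_{\eps,R}[f](x)=\int_{\eps\leq\eta(\xi)\leq R}e^{2\pi i\scalprod{x}{\xi}}\,\eta(\xi)^{-d}\,B(\zeta(\xi))[\hat f(\xi)]\,d\xi.
\end{equation}

\begin{Th}\label{Linfty}
The norms of the operators~$\B_{\eps,R}\colon W_1^\Omega\to L_\infty$ are bounded independently of~$\eps$ and~$R$ if and only if
\begin{equation}\label{Weak}
\int_{S^{d-1}}B(\zeta)[v]\,d\mu(\zeta)=0\qquad\text{for all }v\in V.
\end{equation}
In this case,~$\|\B_{\eps,R}[f]\|_{L_\infty}\lesssim\|B\|_{L_2(\mu)}\|f\|_{L_1}$.
\end{Th}

Let~$\I_{d/2}$ be the multiplier with the symbol~$\eta^{-d/2}$.

\begin{Th}\label{L2}
If~$V=\{0\}$, then~$\|\I_{d/2}[f]\|_{L_2}\lesssim\|f\|_{L_1}$ for all~$f\in W_1^\Omega$.
\end{Th}

For H\"older continuous~$\Omega$ and~$B$, these are Theorems~2.1 and~2.2 of~\cite{Stolyarov2021}. All the analysis is contained in the next lemma, which involves neither~$\Omega$ nor~$B$.

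\begin{Le}\label{Rays}
Let~$f\in L_1(\R^d,\Co^\ell)$, let~$0<\eps<R$, and let
\begin{equation}\label{DefF}
F(\xi)=\int_\eps^R\hat f(D_t\xi)\,\frac{dt}{t}.
\end{equation}
Then~$\|F-c\|_{L_2(\mu)}\lesssim\|f\|_{L_1}$ for some vector~$c\in\Co^\ell$. The constant in this inequality depends on~$a$ only.
\end{Le}

\section{Proofs}\label{S3}
\begin{proof}[Proof of Lemma~\ref{Rays}]
We first work on the cube~$Q=[-1,1]^d$. Put
\begin{equation}
c=\int_{\R^d}f(x)\int_\eps^R\chi_Q(D_tx)\,\frac{dt}{t}\,dx,\qquad
h_x(\xi)=\int_\eps^R\Big(e^{-2\pi i\scalprod{D_tx}{\xi}}-\chi_Q(D_tx)\Big)\frac{dt}{t},
\end{equation}
so that~$F(\xi)-c=\int f(x)h_x(\xi)\,dx$. We claim that~$\|h_x\|_{L_2(Q)}\lesssim1$ for every~$x\ne0$.

The function~$h_x$ does not change if we replace~$(x,\eps,R)$ with~$(D_\tau x,\eps/\tau,R/\tau)$. So we may assume~$\max_j|x_j|=1$, say,~$|x_1|=1$. Then~$D_tx\in Q$ exactly when~$t\leq1$. For~$\xi\in Q$, the part of the integral with~$t\leq1$ is at most~$2\pi\sum_j\int_0^1t^{a_j-1}\,dt\lesssim1$ in absolute value. In the part with~$t>1$, freeze~$\xi_2,\ldots,\xi_d$ and substitute~$s=t^{a_1}$. This part becomes
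\begin{equation}\label{Line}
\int_1^\infty e^{-2\pi isx_1\xi_1}g(s)\,ds,\qquad\text{where}\quad|g(s)|\leq\frac{1}{a_1s}
\end{equation}
and~$g$ is a compactly supported function that does not depend on~$\xi_1$. By the Plancherel theorem, the~$L_2(d\xi_1)$ norm of~\eqref{Line} equals~$\|g\|_{L_2}\leq1/a_1$. Integration over the frozen variables proves the claim. By Minkowski's inequality,
\begin{equation}\label{Cube}
\|F-c\|_{L_2(Q)}\lesssim\|f\|_{L_1}.
\end{equation}

To pass to the sphere, let~$\frac12\leq r\leq1$. The vectors~$F(\zeta)$ and~$F(D_r\zeta)$ are the integrals of~$\hat f(D_t\zeta)\,dt/t$ over~$[\eps,R]$ and~$[r\eps,rR]$, so they differ by at most~$(2\log2)\|f\|_{L_1}$. Hence
\begin{equation}
|F(\zeta)-c|^2\lesssim|F(D_r\zeta)-c|^2+\|f\|_{L_1}^2.
\end{equation}
Integrate this against~$r^{d-1}\,dr\,d\mu(\zeta)$ over~$[\frac12,1]\times S^{d-1}$. Since~$D_r\zeta\in Q$, formulas~\eqref{Polar} and~\eqref{Cube} finish the proof.
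\end{proof}

\begin{proof}[Proof of Theorem~\ref{Linfty}]
Let~$f\in W_1^\Omega$, and let~$F$ and~$c$ be as in Lemma~\ref{Rays}. Then~$F(\zeta)\in\Omega(\zeta)$ for almost every~$\zeta$, and, by~\eqref{Polar},
\begin{equation}\label{AtZero}
\B_{\eps,R}[f](0)=\int_{S^{d-1}}B(\zeta)[F(\zeta)]\,d\mu(\zeta).
\end{equation}

Assume~\eqref{Weak}. The seminorms~$w\mapsto\dist(w,V)$ and~$w\mapsto\|\dist(w,\Omega(\cdot))\|_{L_2(\mu)}$ on~$\Co^\ell$ both vanish exactly on~$V$. They are therefore equivalent, being two norms on~$\Co^\ell/V$. If~$v$ is the point of~$V$ nearest to~$c$, then
\begin{equation}
|c-v|\lesssim\|\dist(c,\Omega(\cdot))\|_{L_2(\mu)}\leq\|c-F\|_{L_2(\mu)}\lesssim\|f\|_{L_1}.
\end{equation}
Thus,~$\|F-v\|_{L_2(\mu)}\lesssim\|f\|_{L_1}$. By~\eqref{Weak},~\eqref{AtZero}, and the Cauchy--Schwarz inequality,
\begin{equation}
\big|\B_{\eps,R}[f](0)\big|=\Big|\int_{S^{d-1}}B(\zeta)[F(\zeta)-v]\,d\mu(\zeta)\Big|\lesssim\|B\|_{L_2(\mu)}\|f\|_{L_1}.
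\end{equation}
Translating~$f$, we get the same bound at every point.

Conversely, let~$v\in V$ and~$f_n(x)=n^de^{-\pi n^2|x|^2}v$. Then~$f_n\in W_1^\Omega$,~$\|f_n\|_{L_1}=|v|$, and~$\hat f_n\to v$ locally uniformly. By~\eqref{AtZero},
\begin{equation}
\lim_{n\to\infty}\B_{\eps,R}[f_n](0)=\log\frac{R}{\eps}\,\int_{S^{d-1}}B(\zeta)[v]\,d\mu(\zeta).
\end{equation}
This is bounded in~$\eps$ and~$R$ only if the integral vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{L2}]
Let~$f_j$ be a coordinate of~$f$, and let~$g$ be the convolution of~$f$ with~$\overline{f_j(-\,\cdot)}$. Then~$\hat g=\overline{\hat f_j}\,\hat f$, so~$g\in W_1^\Omega$ and~$\|g\|_{L_1}\leq\|f\|_{L_1}^2$. Condition~\eqref{Weak} is void, and Theorem~\ref{Linfty} with~$B(\zeta)[w]=w_j$ gives
\begin{equation}
\int_{\eps\leq\eta(\xi)\leq R}\eta(\xi)^{-d}|\hat f_j(\xi)|^2\,d\xi=\B_{\eps,R}[g](0)\lesssim\|f\|_{L_1}^2.
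\end{equation}
Let~$\eps\to0$ and~$R\to\infty$, sum over~$j$, and apply the Plancherel theorem.
\end{proof}

\section{Examples and complements}\label{S4}
\paragraph{The multiplier without truncation.}
As in~\cite{Stolyarov2021}, Theorem~\ref{Isotropic} is the case~$a=(1,\ldots,1)$ of Theorems~\ref{Linfty} and~\ref{L2}, the multiplier being understood through its truncations. For completeness, we check that, under~\eqref{Weak}, the functions~$\B_{\eps,R}[f]$ converge locally uniformly as~$\eps\to0$ and~$R\to\infty$. The limit is then a continuous function that obeys the same bound.

By Theorem~\ref{Linfty}, it is enough to consider a dense set of functions~$f\in W_1^\Omega$. Note that~$v=\hat f(0)$ lies in~$V$, by continuity of~$\hat f$. Choose~$\varphi$ such that~$\hat\varphi$ is smooth, compactly supported, and equal to~$1$ near the origin. Put~$\varphi_\lambda(x)=\lambda^d\varphi(\lambda x)$. The functions
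\begin{equation}
f*\varphi_n-(f*\varphi_{1/n}-\varphi_{1/n}v)
\end{equation}
belong to~$W_1^\Omega$ and tend to~$f$ in~$L_1$, because the norm of the expression in parentheses does not exceed~$\int|f(y)|\,\|\varphi(\cdot-y/n)-\varphi\|_{L_1}\,dy$. So we may assume that~$\hat f$ has compact support and equals~$v$ near the origin. Then large values of~$\eta$ do not contribute to~\eqref{Multiplier}. For small~$t$, condition~\eqref{Weak} gives
\begin{equation}
\int_{S^{d-1}}e^{2\pi i\scalprod{x}{D_t\zeta}}B(\zeta)[v]\,d\mu(\zeta)=O\big(|x|\,t^{\min_ja_j}\big),
\end{equation}
and the right hand side is integrable at zero with respect to~$dt/t$.

\paragraph{Rougher symbols.}
Apply the Hausdorff--Young inequality to~\eqref{Line} in place of the Plancherel theorem. Since~$1/s$ belongs to~$L_q(1,\infty)$ for every~$q>1$, Lemma~\ref{Rays} holds with~$L_p(\mu)$ instead of~$L_2(\mu)$ for all~$p\in[2,\infty)$, with a constant that depends on~$p$. Consequently, Theorem~\ref{Linfty} remains true for~$B\in L_q(\mu)$,~$q>1$, with~$\|B\|_{L_q(\mu)}$ in the estimate.

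\paragraph{Singular integrals.}
Take~$\ell=1$ and~$\Omega\equiv\Co$. Theorem~\ref{Linfty} then says that the truncations of a kernel~$\eta^{-d}B(\zeta)$ with~$\int B\,d\mu=0$ have uniformly bounded Fourier transforms. So the fact quoted in~\cite{Stolyarov2021} from~\cite{BL1967} is here a special case of the theorem rather than a step in its proof. This special case is classical for rough kernels as well, see~\cite{CZ1952,NRW1976}.

\paragraph{A discontinuous constraint.}
Let~$E\subset S^{d-1}$ be a set of positive measure. Take~$\ell=1$, and put~$\Omega(\zeta)=\{0\}$ on~$E$ and~$\Omega(\zeta)=\Co$ elsewhere. Then~$V=\{0\}$. By Theorem~\ref{L2}, if~$f\in L_1(\R^d)$ and~$\hat f(D_t\zeta)=0$ for all~$\zeta\in E$ and~$t>0$, then
\begin{equation}
\int_{\R^d}\eta(\xi)^{-d}|\hat f(\xi)|^2\,d\xi\lesssim\|f\|_{L_1}^2.
\end{equation}
For~$d=1$ and~$E=\{-1\}$, this is the well-known embedding of the analytic Hardy class into~$\dot W_2^{-1/2}(\R)$.

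\end{document}
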